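# Tracial anomalies from the group law of complex powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona, Ducourtioux and Paycha proved that the variation of the η-invariant is an integrated weighted-trace anomaly, and hence a Wodzicki residue. We give a short proof. The operators $(\operatorname{sgn}A)^k|A|^w$ form a group, and a logarithmic derivative is a homomorphism on this group. It follows that the three members of the formula come from three operators with the same diagonal. The same observation proves their companion theorem on determinant bundles.

## 1. The theorem, earlier proofs, and what is new

Let $E$ be a Hermitian bundle over a closed Riemannian $n$-manifold. Operators are classical pseudodifferential operators on $E$. Families are smooth and of constant order, and the metrics may also depend smoothly on the parameter. The Wodzicki residue is
$$\operatorname{res}B=(2\pi)^{-n}\iint_{|\xi|=1}\operatorname{tr}\sigma_{-n}(B)(y,\xi)\,d\xi\,dy .$$

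For an invertible self-adjoint elliptic operator $A$ of order $a>0$, put
$$F=\operatorname{sgn}A=A|A|^{-1},\qquad \operatorname{tr}^{|A|}(B)=\operatorname{f.p.}\operatorname{Tr}(B|A|^{-z}),\qquad \eta(A)=\operatorname{tr}^{|A|}(F).$$
Here f.p. is the constant term at $z=0$ of the meromorphic continuation. If $A$ has a kernel, we add the orthogonal projection onto the kernel to $A$ before forming $|A|$, $F$ and $\eta(A)$. The *trace anomaly* of a family $A_t$ is
$$\dot{\operatorname{tr}}{}^{|A_t|}(B)=\frac{d}{ds}\Big|_{s=t}\operatorname{tr}^{|A_s|}(B),\qquad B\text{ held fixed}.$$

The following is Theorem 2 of [CDP] together with its Corollary 1. We use the numbering of the arXiv version.

**Theorem A.** *Let $A_t$, $0\le t\le1$, be a smooth family of self-adjoint elliptic operators of order $a>0$. If every $A_t$ is invertible, then*
$$\eta(A_1)-\eta(A_0)=\int_0^1\dot{\operatorname{tr}}{}^{|A_t|}(\operatorname{sgn}A_t)\,dt=-\frac1a\int_0^1\operatorname{res}\big(\dot A_t|A_t|^{-1}\big)\,dt. \tag{1}$$
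*If only $A_0$ and $A_1$ are assumed invertible, (1) holds with left side $\eta(A_1)-\eta(A_0)-2\,\mathrm{SF}$. Here $\mathrm{SF}$ is the spectral flow, with upward crossings counted positively.*

The other principal result of [CDP], its Theorem 3, is stated and proved in §5.

**Earlier proofs.** The equality of the outer members of (1) goes back to Atiyah, Patodi and Singer [APS, Prop. 2.10]; see also [Gi] and [BL, §2]. The shortest proofs I know differentiate an integral representation by resolvents or heat operators, reorder factors under the trace, and integrate by parts.

To obtain the middle member, [CDP] evaluates it separately and then matches two residues. Besides the Atiyah–Patodi–Singer formula, this uses three further results:

1. the formula $d\operatorname{tr}^Q(B)=-\operatorname{res}(B\,d\log Q)/\operatorname{ord}Q$ of [CDMP], which rests on the calculus of logarithms of elliptic operators;
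2. the trace property of $\operatorname{res}$, to replace $d\log|A|$ by $|A|^{-1}d|A|$;
3. the homotopy invariance of $\operatorname{res}(\operatorname{sgn}A)$ [APS, Prop. 2.11].

**What is new.** The contribution is the proof in §3, which gives both equalities of (1) in one step. It uses none of these four results. The Atiyah–Patodi–Singer formula and item 3 come out as consequences.

Like the earlier proofs, it starts from Seeley's theorem, which is what gives the terms of (1) a meaning. From there it uses only the Leibniz rule, the relation $F^2=1$, and the fact that an additive entire function is linear. It needs no integral representation, logarithm, or perturbation theory of eigenvalues.

The conclusion of Lemma 2 below is a case of the classical Hellmann–Feynman or Daletskii–Krein formula [DK]. The point is that this case follows from the group law alone, and that it suffices for the whole theorem. Guillemin [Gu] used the group law to construct complex powers; here it is used to differentiate them.

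## 2. Standard background

Let $x$ be a smooth parameter and $z\in\mathbb C$. We call $T(x,z)$ a *holomorphic family of order $m-az$* if its kernel off the diagonal is smooth, and holomorphic in $z$, and if for every $N$ its full local symbols have the form
$$\sigma=\sum_{j<N}\psi(\xi)\,\sigma_j(x,z;y,\xi)+\rho_N .$$
Here:

- $\psi$ is a cutoff vanishing near $0$ and equal to $1$ for $|\xi|\ge1$;
- $\sigma_j$ is smooth for $\xi\ne0$, holomorphic in $z$, and homogeneous of degree $m-az-j$ in $\xi$;
- $\rho_N$ is smooth in $(x,z)$ and holomorphic in $z$, with values in the symbol class $S^\mu$, wherever $m-a\operatorname{Re}z-N<\mu$.

Such families are stable under $\partial_x$ and under composition with smooth families of classical operators. Beyond the basic theory of elliptic pseudodifferential operators, we quote one result.

**Seeley's theorem** ([Se]; see [Sc, §2] for the construction with smooth parameters). *If $A_x$ is a smooth family of invertible self-adjoint elliptic operators of order $a>0$, then $|A_x|^{-z}=(A_x^2)^{-z/2}$ is a holomorphic family of order $-az$.*

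In particular, $|A_x|^{\pm1}$ and $F_x$ are smooth families. This is only a regularity statement and gives no formula for any derivative. The next lemma is also standard [Gu, KV, PR2]; we include its proof.

**Lemma 1.** *Let $T$ be a holomorphic family of order $m-az$. Then $\operatorname{Tr}T(x,z)$, defined for large $\operatorname{Re}z$, extends meromorphically to $\mathbb C$ with at most simple poles. Its Laurent coefficients at $0$ are smooth in $x$, and their $x$-derivatives are the Laurent coefficients of $\operatorname{Tr}\partial_xT$. Moreover,*
$$\operatorname{f.p.}\big(z\operatorname{Tr}T(x,z)\big)=\frac1a\operatorname{res}T(x,0). \tag{2}$$

*Proof.* By a partition of unity, $\operatorname{Tr}T$ is a finite sum of integrals $(2\pi)^{-n}\iint\operatorname{tr}\sigma\,d\xi\,dy$. The region $|\xi|\le1$ and the remainder $\rho_N$ contribute a smooth function that is holomorphic for $a\operatorname{Re}z>m+n-N$. In polar coordinates, the contribution of $\sigma_j$ over $|\xi|\ge1$ is
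$$\frac{(2\pi)^{-n}}{az+j-m-n}\iint_{|\xi|=1}\operatorname{tr}\sigma_j(x,z;y,\xi)\,d\xi\,dy .$$
The integral is smooth in $x$ and entire in $z$, and the denominator does not depend on $x$. This proves the first two assertions. Only $j=m+n$ can produce a pole at $0$, which gives (2). ∎

## 3. Proof of Theorem A for invertible families

Fix $t$ and a unit eigenvector $e$ of $A_t$, with eigenvalue $\lambda$. The section $e$ is smooth, so $\langle B\rangle:=\langle Be,e\rangle$ is defined for every operator $B$. All families and their derivatives are evaluated at $t$. The vector $e$ is never differentiated, so multiple eigenvalues cause no difficulty.

**Lemma 2.** *For $g=F^k|A|^w$, with $k\in\mathbb Z/2$ and $w\in\mathbb C$,*
$$\langle\dot g\rangle=w\,\langle g\rangle\,\langle\dot A\rangle/\lambda .$$

*Proof.* These families $g$ form a group. At time $t$, the vector $e$ is an eigenvector of each $g$ and of its adjoint. Hence $\langle g\rangle\neq0$ and $\langle gB\rangle=\langle Bg\rangle=\langle g\rangle\langle B\rangle$ for every $B$. By the Leibniz rule, $\chi(g):=\langle\dot g\rangle/\langle g\rangle$ satisfies
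$$\chi(gh)=\chi(g)+\chi(h).$$
Since $F^2=1$, we have $\chi(F)=0$. The function $w\mapsto\chi(|A|^w)$ is additive and entire, hence linear. Therefore
$$\chi(F^k|A|^w)=w\,\chi(|A|)=w\,\chi(A)=w\langle\dot A\rangle/\lambda.\qquad∎$$

*Proof of (1).* By Lemma 2, the three operators
$$\partial_t\big(F|A|^{-z}\big),\qquad F\,\partial_t\big(|A|^{-z}\big),\qquad -z\,\dot A\,|A|^{-z-1}$$
have the same diagonal in an orthonormal eigenbasis of $A_t$. Indeed, the entry of each at $e$ is $-z|\lambda|^{-z-1}\langle\dot A\rangle$. They have order $-az$, so they are of trace class for $\operatorname{Re}z>n/a$, and
$$\operatorname{Tr}\partial_t\big(F|A|^{-z}\big)=\operatorname{Tr}\big(F\,\partial_t|A|^{-z}\big)=-z\operatorname{Tr}\big(\dot A|A|^{-z-1}\big). \tag{3}$$
Take finite parts at $z=0$, using Lemma 1:
$$\frac{d}{dt}\eta(A_t)=\dot{\operatorname{tr}}{}^{|A_t|}(F_t)=-\frac1a\operatorname{res}\big(\dot A_t|A_t|^{-1}\big).$$
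Integrating over $[0,1]$ gives (1). ∎

Taking residues at $z=0$ in (3), instead of finite parts, gives $\frac d{dt}\operatorname{res}F_t=0$. This is item 3 of §1.

## 4. Proof of Theorem A with spectral flow

We use the usual finite-rank modification, as in [BL, §2]. Partition $[0,1]$ into intervals $I=[u,v]$, each with a number $r>0$ such that $\pm r\notin\operatorname{Spec}A_t$ for $t$ near $I$. This is possible because the spectra are discrete and invertibility is an open condition.

Let $\Pi_t$ be the spectral projection of $A_t$ for $(-r,r)$, and let $\nu(t)$ be the number of eigenvalues in $(-r,0)$, with multiplicity. The Riesz formula
$$\Pi_t=\frac1{2\pi i}\oint_{|\mu|=r}(\mu-A_t)^{-1}d\mu$$
shows that $\Pi_t:H^s\to H^{s+a}$ is smooth in $t$ for every $s$. Since $\Pi_t=\Pi_t^k$ for all $k\geq 1$, it is a smooth family of smoothing operators, of constant finite rank. The spectral flow over $I$ is, by definition [Ph], $\nu(u)-\nu(v)$.

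The smooth family $\tilde A_t=A_t+2r\Pi_t$ is self-adjoint, elliptic and invertible. It compares with $A_t$ as follows.

- For each $t$, the difference $|\tilde A_t|^{-z}-|A_t|^{-z}$ is supported on the finite-dimensional range of $\Pi_t$, is entire in $z$, and vanishes at $z=0$. Hence $\operatorname{tr}^{|\tilde A_t|}=\operatorname{tr}^{|A_t|}$.
- The difference $\operatorname{sgn}\tilde A_t-\operatorname{sgn}A_t$ is smoothing and has trace $2\nu(t)$.

On smoothing operators, every weighted trace equals $\operatorname{Tr}$, so both $\dot{\operatorname{tr}}$ and $\operatorname{res}$ vanish on them. Thus replacing $A$ by $\tilde A$ changes neither integrand in (1), while $\eta(\tilde A_t)=\eta(A_t)+2\nu(t)$. By §3, both integrals over $I$ equal
$$\eta(\tilde A_v)-\eta(\tilde A_u)=\eta(A_v)-\eta(A_u)-2\big(\nu(u)-\nu(v)\big).$$
Summing over the partition completes the proof. ∎

*Remark.* The arXiv version of [CDP] uses scalar shifts for this step, asserting that $\eta(A-c)-\eta(A)$ is an integer. That assertion fails: on the circle, $\eta(-i\partial_\theta+t)=1-2t$ for $0<t<1$. The argument above repairs the step. The displayed definition of spectral flow there must also be read with the opposite sign.

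## 5. Determinant bundles

Let $A_x$, $x\in X$, be a smooth family of self-adjoint elliptic operators of order $a>0$ along the closed fibres of a fibration over $X$. As in [CDP], we work where $A_x$ is invertible. There the determinant line is trivialised by its canonical section, so a connection is a 1-form $\omega$, with curvature $d\omega$.

Let $\nabla$ be the connection on the bundle of fibrewise sections. Locally on $X$ it is $d+\theta$, where $\theta$ is a 1-form with values in differential operators. Put
$$\alpha=A^{-1}[\nabla,A]=A^{-1}\big(dA+[\theta,A]\big),\qquad \zeta(z)=\operatorname{Tr}|A|^{-z}.$$
By (2), $\zeta$ is regular at $0$, and by definition $\log\det_\zeta|A|=-\zeta'(0)$.

**Theorem B** ([CDP, Theorem 3]; see also [PR1]).

*(i) Fix a spectral cut for $A$, and let $\omega=\operatorname{tr}^A(\alpha):=\operatorname{f.p.}\operatorname{Tr}(\alpha A^{-z})$. Then*
$$\omega-d\log\det\nolimits_\zeta|A|=\big(\operatorname{tr}^A-\operatorname{tr}^{|A|}\big)(\alpha)=-\frac1a\operatorname{res}\big(\alpha(\log A-\log|A|)\big).$$
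*In particular, the curvature is the differential of a residue.*

*(ii) Let $E=E^+\oplus E^-$ have grading operator $\Gamma$, and let $\nabla=d$. Let $A$ be odd, with components $A^+$ and $(A^+)^*$. Let $\omega=\operatorname{tr}^{|A^+|}\big((A^+)^{-1}dA^+\big)$ be the Bismut–Freed connection. Put $Q=A^2$ and $\operatorname{str}^Q(B)=\operatorname{f.p.}\operatorname{Tr}(\Gamma BQ^{-z})$. Then*
$$d\omega(U,V)=-\tfrac12\operatorname{str}^Q\big([\alpha(U),\alpha(V)]\big)+\tfrac12[d,\operatorname{str}^Q](\alpha)(U,V), \tag{4}$$
*where $[d,\operatorname{str}^Q]=d\circ\operatorname{str}^Q-\operatorname{str}^Q\circ\,d$. Both anomalies in (4) are residues. With $L=\log|A|$,*
$$\operatorname{str}^Q\big([\alpha(U),\alpha(V)]\big)=\frac1a\operatorname{res}\big(\Gamma\alpha(U)[L,\alpha(V)]\big),\qquad [d,\operatorname{str}^Q](\alpha)=\frac1a\operatorname{res}(\Gamma\alpha\wedge dL). \tag{5}$$

The proof in [CDP] uses Okikiolu's formula for weighted traces of logarithms and separate computations of real and imaginary parts. Lemma 2 replaces these.

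*Proof.* For an eigenvector of $A$ we have $\langle[\theta,A]\rangle=0$. So, by Lemma 2, the operators $d|A|^{-z}$ and $-z\,\alpha|A|^{-z}$ have the same diagonal. Hence $d\zeta(z)=-z\operatorname{Tr}(\alpha|A|^{-z})$. Comparing coefficients of $z$ gives
$$d\log\det\nolimits_\zeta|A|=\operatorname{tr}^{|A|}(\alpha). \tag{6}$$

(i) The first equality is (6). The operator $C=\log A-\log|A|$ is a linear combination of $1$ and $F$, and
$$A^{-z}=e^{-zC}|A|^{-z}=\big(1-zC+O(z^2)\big)|A|^{-z}.$$
The second equality now follows from (2).

(ii) Rescaling $z$ does not change a finite part, so $\operatorname{str}^Q(B)=\operatorname{tr}^{|A|}(\Gamma B)$. Both $\alpha$ and $|A|$ are even, with $E^+$-blocks $(A^+)^{-1}dA^+$ and $|A^+|$. By (6),
$$\omega=\operatorname{tr}^{|A|}\Big(\frac{1+\Gamma}2\,\alpha\Big)=\tfrac12\,d\log\det\nolimits_\zeta|A|+\tfrac12\operatorname{str}^Q(\alpha).$$
Apply $d$ and use $d\alpha(U,V)=-[\alpha(U),\alpha(V)]$. This gives (4).

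For (5) we use the standard argument of [MN, CDMP]. Cyclicity of the trace for large $\operatorname{Re}z$, and the Leibniz rule, give
$$\operatorname{str}^Q\big([\alpha(U),\alpha(V)]\big)=\operatorname{f.p.}\operatorname{Tr}\big(\Gamma\alpha(U)\,[\alpha(V),|A|^{-z}]\big),$$
$$[d,\operatorname{str}^Q](\alpha)=-\operatorname{f.p.}\operatorname{Tr}\big(\Gamma\alpha\wedge d|A|^{-z}\big).$$
The holomorphic families $[\alpha(V),|A|^{-z}]$ and $d|A|^{-z}$ vanish at $z=0$, and so do their symbols. Each is therefore $z$ times a holomorphic family. The values of the two quotients at $z=0$ are $[L,\alpha(V)]$ and $-dL$. Now (2) gives (5). ∎
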